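\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[2]{(#1\,|\,#2)}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Decay for the Euler-Maxwell system]{A short proof of the decay estimates for the compressible Euler-Maxwell system in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the decay theorem of Tan, Wang and Wang for the damped compressible Euler-Maxwell system with data in $\dot H^{-s}$ ($0\le s<3/2$) or $\dot B^{-s}_{2,\infty}$ ($0<s\le 3/2$). In the momentum variables the nonlinearity obeys an estimate without loss of derivatives whose coefficient is the dissipation rate. Together with a known inequality in Fourier space, this reduces the decay of each derivative to one linear Gronwall inequality. The argument needs fewer derivatives than the original one, and only the $H^3$ norm of the data has to be small. Global existence is proved along the way.
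\end{abstract}

\maketitle

\section{Introduction}

An electron fluid with friction, moving through a uniform background of ions, is governed by the compressible Euler-Maxwell system. With the physical constants set to one, it reads
\begin{equation}\label{original}
\left\{
\begin{aligned}
&\partial_t\tilde n+\Div(\tilde n\tilde u)=0,\\
&\partial_t(\tilde n\tilde u)+\Div(\tilde n\tilde u\otimes\tilde u)+\na\tilde n^\gamma=-\tilde n(\tilde E+\tilde u\times\tilde B)-\tilde n\tilde u,\\
&\partial_t\tilde E-\na\times\tilde B=\tilde n\tilde u,\qquad \partial_t\tilde B+\na\times\tilde E=0,\\
&\Div\tilde E=1-\tilde n,\qquad\Div\tilde B=0.
\end{aligned}\right.
\end{equation}
Here $x\in\R^3$ and $\gamma\ge1$. The fluid has density $\tilde n$ and velocity $\tilde u$, and $(\tilde E,\tilde B)$ is the electromagnetic field.

Global smooth solutions near a constant state were constructed by Duan \cite{D} and by Ueda, Wang and Kawashima \cite{UWK}; see \cite{CPSX} for a recent account. Their decay is of regularity-loss type: high frequencies decay only at the cost of derivatives. Duan \cite{D} and Ueda and Kawashima \cite{UK} obtained rates from time-weighted energy estimates and the linearized semigroup. Tan, Wang and Wang \cite{TWW} used an energy and interpolation method to treat derivatives of every order, for data that are small in $H^N$ but may be large in a negative Sobolev or Besov space. Later, Xu, Mori and Kawashima \cite{XMK} proved the rate $(1+t)^{-3/4}$ for the $L^2$ norm when the data are small in $H^3\cap L^1$. Xu and Kawashima \cite{XK} extended this to small data in $B^{5/2}_{2,1}\cap\dot B^{-3/2}_{2,\infty}$.

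Our aim is a simple proof of all the estimates in the main theorem of \cite{TWW}, and we state the results in the unknowns of that paper. Fix $B_\infty\in\R^3$, let $\mu=(\gamma-1)/2$ and $\nu=\gamma^{-1/2}$, and put
\[
(n,u,E,B)(x,t)=\Big(\frac{\tilde n^\mu-1}{\mu},\ \nu\tilde u,\ \nu\tilde E,\ \nu\tilde B-B_\infty\Big)(x,\nu t).
\]
With $f(n)=(1+\mu n)^{1/\mu}-1$, the vector $U=(n,u,E,B)$ solves
\begin{equation}\label{EM}
\left\{
\begin{aligned}
&\partial_tn+\Div u=-u\cdot\na n-\mu n\Div u,\\
&\partial_tu+\nu u+u\times B_\infty+\na n+\nu E=-u\cdot\na u-\mu n\na n-u\times B,\\
&\partial_tE-\nu\na\times B-\nu u=\nu f(n)u,\\
&\partial_tB+\nu\na\times E=0,\\
&\Div E=-\nu f(n),\qquad\Div B=0,\\
&U|_{t=0}=U_0=(n_0,u_0,E_0,B_0).
\end{aligned}\right.
\end{equation}
The case $\gamma=1$ is included, with $n=\ln\tilde n$ and $f(n)=e^n-1$.

\smallskip
\noindent\textbf{Notation.} We write $\norm{\cdot}$ for the norm of $L^2(\R^3)$, $\hat g$ for the unitary Fourier transform, and $\jx=(1+|\xi|^2)^{1/2}$. The tensor of all derivatives of order $k$ is $\na^kg$, and $\norm{g}_{H^N}^2=\sum_{l\le N}\norm{\na^lg}^2$. With $A_j=\{2^{j-1}<|\xi|\le2^j\}$, we set
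\[
\norm{g}_{\dot H^{r}}=\norm{|\xi|^{r}\hat g},\qquad
\norm{g}_{\dot B^{r}_{2,\infty}}=\sup_{j\in\mathbb Z}2^{rj}\norm{\hat g}_{L^2(A_j)}.
\]
The second norm is equivalent to the one defined with smooth cutoffs. The positive constants $C$ and $\la$, and those implicit in $\lesssim$ and $\sim$, depend only on $\gamma$, $B_\infty$ and the indices $k,N,s$ in the estimate at hand. The constant $C_0$ may depend on the initial data as well. None of them depends on time.
\smallskip

The energy and the dissipation rate of integer order $N\ge3$ are
\[
\cE_N=\norm{U}_{H^N}^2,\qquad
\cD_N=\norm{(n,u)}_{H^N}^2+\norm{E}_{H^{N-1}}^2+\norm{\na B}_{H^{N-2}}^2.
\]
To keep the paper self-contained, we first reprove the existence theorem of \cite{TWW}, with a bound that is linear in $\cE_N(0)$.

\begin{theorem}\label{existence}
There is $\delta_0=\delta_0(\gamma,B_\infty)>0$ with the following property. Let $U_0\in H^N$, $N\ge3$, satisfy
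\[
\Div E_0=-\nu f(n_0),\qquad\Div B_0=0,\qquad\cE_3(0)\le\delta_0.
\]
Then \eqref{EM} has a unique solution $U\in C([0,\infty);H^N)\cap C^1([0,\infty);H^{N-1})$, and
\begin{equation}\label{global}
\sup_{t\ge0}\cE_N(t)+\int_0^\infty\cD_N\,d\tau\lesssim\cE_N(0).
\end{equation}
\end{theorem}

The main result is the following.

\begin{theorem}\label{decay}
Let $U$ be the solution given by Theorem \ref{existence}. Suppose that $(u_0,E_0,B_0)\in X$, where
\begin{equation}\label{X}
X=\dot H^{-s}\ \text{ with }0\le s<3/2,\qquad\text{or}\qquad X=\dot B^{-s}_{2,\infty}\ \text{ with }0<s\le3/2.
\end{equation}
Then for all $t\ge0$,
\begin{equation}\label{negative}
\norm{(u,E,B)(t)}_X\le C_0,
\end{equation}
and for every integer $k\ge0$,
\begin{align}
\norm{\na^k(n,u,E,B)(t)}&\le C_0(1+t)^{-\frac{k+s}2}&&\text{if }N\ge2k+s,\label{d0}\\
\norm{\na^k(n,u,E)(t)}&\le C_0(1+t)^{-\frac{k+1+s}2}&&\text{if }N\ge2k+2+s,\label{d1}\\
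\norm{\na^kn(t)}&\le C_0(1+t)^{-\frac{k+2+s}2}&&\text{if }N\ge2k+4+s,\label{d2}\\
\norm{\na^k(n,\Div u)(t)}&\le C_0(1+t)^{-(\frac k2+\frac74+s)}&&\text{if }N\ge2k+6+s\text{ and }B_\infty=0.\label{d3}
\end{align}
\end{theorem}

Let us describe the proof. When density and momentum are used as the fluid unknowns, the solution, now called $V$, satisfies a linear system with a single source $G$, placed in the damped equation. This gives
\begin{equation}\label{idea1}
|\hat V(t)|^2\lesssim e^{-\la\omega t/2}|\hat V(t/2)|^2+\int_{t/2}^t|\hat G|^2\,d\tau,\qquad\omega:=\frac{|\xi|^2}{\jx^4}.
\end{equation}
Although $G$ contains a derivative of $V$, we show that
\begin{equation}\label{idea2}
\norm{\na^kG}^2\lesssim\cD_N\norm{\na^kV}^2\qquad\text{if }N\ge2k.
\end{equation}
Thus the regularity already needed for the first term in \eqref{idea1} also pays for the derivative in $G$. It follows that $M(t)=(1+t)^{k+s}\norm{\na^kV(t)}^2$ satisfies $M(t)\le C_0+C\int_0^t\cD_NM\,d\tau$. Since $\cD_N$ is integrable, $M$ is bounded, and this is \eqref{d0}. The faster rates come from Duhamel's formula for two exponentially damped subsystems.

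For $1\le p<2$ and $s_p=3(\frac1p-\frac12)$, the H\"older and Hausdorff-Young inequalities give $\norm{\hat g}_{L^2(A_j)}\lesssim2^{js_p}\norm{g}_{L^p}$, that is, $L^p\subset\dot B^{-s_p}_{2,\infty}$. Since also $L^2=\dot H^0$, we obtain the $L^p$--$L^2$ rates.

\begin{Corollary}\label{Lp}
Let $U$ be the solution given by Theorem \ref{existence}. If $(u_0,E_0,B_0)\in L^p$ with $1\le p\le2$, then \eqref{d0}--\eqref{d3} hold with $s=s_p$.
\end{Corollary}

\begin{Remark}
Theorem \ref{decay} contains \cite[Theorem 1.2]{TWW}. There one assumes $N\ge5$ and $\cE_N(0)\le\delta_0(N)$, and the four rates require $N-2k-s\ge2,4,6,12$ instead of $0,2,4,6$. Corollary \ref{Lp} with $N=3$, $k=0$, $p=1$ gives the rate of \cite{XMK} without smallness in $L^1$. We do not treat the critical regularity of \cite{XK}.
\end{Remark}

\begin{Remark}
Several ingredients are borrowed, although we prove them here. The momentum formulation, the functional in Lemma \ref{pointwise} and inequality \eqref{idea1} are essentially those of \cite[Proposition 3.1]{XMK}, which builds on the linear estimates of \cite{UK,D}. The paper \cite{XMK} also splits time at $t/2$ and uses the integrability of the dissipation, and it is the closest to ours in method. The propagation of negative norms comes from Guo and Wang \cite{GW} and Sohinger and Strain \cite{SS}, and Lemma \ref{multiplier} is a version of estimates in \cite{UK,XK}. Large higher norms are controlled by Gronwall's lemma as in \cite{G,TWW}. The interpolation \eqref{interp} is adapted from one that \cite{TWW}, following Strain and Guo \cite{SG}, applies to the electromagnetic field. Versions of the two damped subsystems appear in \cite{D,TWW}.
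\end{Remark}

\begin{Remark}
What we add is \eqref{idea2}, and the observation that with \eqref{idea1} it makes the decay argument linear, for each $k$ separately. This replaces the family of energy functionals with minimum derivative counts in \cite{TWW}. The three successive ranges of $s$ used there for \eqref{negative}, the bootstrap for \eqref{d3} and the induction on $N$ also disappear. In contrast with \cite{D,UK,XMK,XK}, the decay proof uses no time-weighted energy estimate, no frequency decomposition of the nonlinear terms and no continuity argument. The only results we quote are classical calculus inequalities and the local theory of symmetric hyperbolic systems.
\end{Remark}

Section \ref{sec2} contains the a priori estimates, and Section \ref{sec3} deduces the two theorems from them.

\section{Nonlinear energy estimates}\label{sec2}

Throughout this section $N\ge3$, and $U\in C([0,T];H^N)\cap C^1([0,T];H^{N-1})$ is a solution of \eqref{EM} with
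\begin{equation}\label{apriori}
\cE_3(t)\le\delta\qquad\text{on }[0,T].
\end{equation}
Here $\delta\le1$ is small in terms of $\gamma$ only. The constants below do not change if $\delta$ is decreased.

\subsection{Preliminary}

We use the Sobolev and Gagliardo-Nirenberg inequalities \cite{N}
\begin{equation}\label{sobolev}
\norm{g}_{L^6}\lesssim\norm{\na g},\qquad
\norm{g}_{L^\infty}\lesssim\norm{\na g}_{H^1},\qquad
\norm{g}_{L^\infty}\lesssim\norm{g}^{1-\frac3{2k}}\norm{\na^kg}^{\frac3{2k}}\quad(k\ge2),
\end{equation}
and the following standard estimates of Moser type.

\begin{lemma}\label{moser}
Let $0\le i\le k$ be integers and $(p,q)=(\infty,2)$ or $(3,6)$. Then
\begin{equation}\label{product}
\norm{\,|\na^ig|\,|\na^{k-i}h|\,}\lesssim\norm{g}_{L^p}\norm{\na^kh}_{L^q}+\norm{h}_{L^p}\norm{\na^kg}_{L^q}.
\end{equation}
Let $\Phi$ be a fixed smooth function on a closed ball centered at $0$, with $\Phi(y)=O(|y|^j)$ for $j=1$ or $2$. If $g$ takes values in this ball, then
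\begin{equation}\label{composition}
\norm{\na^k\Phi(g)}\lesssim\norm{g}_{L^\infty}^{j-1}\norm{\na^kg}.
\end{equation}
\end{lemma}

\begin{proof}
The case $k=0$ is clear. For $k\ge1$ we have, by \cite{N},
\[
\norm{\na^ig}_{L^r}\lesssim\norm{g}_{L^p}^{1-i/k}\norm{\na^kg}_{L^q}^{i/k},\qquad\frac1r=\frac{1-i/k}{p}+\frac{i/k}{q}.
\]
The inequalities of H\"older and Young then give \eqref{product}. Next, $\na^k\Phi(g)$ is a sum of terms $\Phi^{(l)}(g)\na^{i_1}g\cdots\na^{i_l}g$ with $l\ge1$ and $i_1+\dots+i_l=k$. Taking $(p,q)=(\infty,2)$ above, we bound such a term in $L^2$ by $C\norm{\Phi^{(l)}(g)}_{L^\infty}\norm{g}_{L^\infty}^{l-1}\norm{\na^kg}$. As $|\Phi'(g)|\lesssim|g|^{j-1}$, \eqref{composition} follows.
\end{proof}

We now introduce the density perturbation and the momentum:
\[
\rho=f(n),\qquad m=(1+\rho)u,\qquad w=(\rho,m),\qquad V=(\rho,m,E,B).
\]
Multiply the first equation of \eqref{EM} by $f'(n)=(1+\rho)/(1+\mu n)$ and the second by $1+\rho$. Since $(1+\rho)(1+\mu n)\na n=(1+\rho)^{\gamma-1}\na\rho$, we find
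\begin{equation}\label{EMV}
\left\{
\begin{aligned}
&\partial_t\rho+\Div m=0,\\
&\partial_tm+\nu m+m\times B_\infty+\na\rho+\nu E=G,\\
&\partial_tE-\nu\na\times B-\nu m=0,\\
&\partial_tB+\nu\na\times E=0,\\
&\Div E=-\nu\rho,\qquad\Div B=0,
\end{aligned}\right.
\end{equation}
where $G=-\Div Q(w)-R$ and
\[
Q(w)=\frac{m\otimes m}{1+\rho}+\Big(\frac{(1+\rho)^\gamma-1}{\gamma}-\rho\Big)I=O(|w|^2),\qquad R=\nu\rho E+m\times B.
\]
The maps $n\mapsto\rho$ and $(n,u)\mapsto w$ fix the origin, and their derivative there is the identity. We choose $\delta$ so that \eqref{composition} applies to these maps, to their inverses and to $Q$. Then for $0\le k\le N$,
\begin{equation}\label{equiv}
\norm{\na^k\rho}\sim\norm{\na^kn},\qquad
\norm{\na^kw}\sim\norm{\na^k(n,u)},\qquad
\norm{\na^k(m-u)}\lesssim\norm{w}_{L^\infty}\norm{\na^kw}.
\end{equation}
In particular $\cE_N$ and $\cD_N$ may be computed from $V$, up to constant factors. By \eqref{sobolev},
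\begin{equation}\label{sup}
\norm{U}_{L^\infty}+\norm{V}_{L^\infty}+\norm{\na(n,u)}_{L^\infty}\lesssim\sqrt{\cD_3}.
\end{equation}

The next lemma holds everything we need to know about $G$.

\begin{lemma}\label{source}
For $0\le k\le N-1$,
\begin{align}
\norm{\na^kG}&\lesssim\norm{w}_{L^\infty}\norm{\na^kV}_{H^1}+\norm{V}_{L^\infty}\norm{\na^kw},\label{G0}\\
\norm{\na^kG}&\lesssim\norm{\na^{k+1}V},\label{G1}\\
\norm{G}_{L^1}^2+\norm{G}_{H^{N-1}}^2&\lesssim\cD_3\cE_N.\label{G2}
\end{align}
If $N\ge2k$, then moreover
\begin{equation}\label{key}
\norm{\na^kG}^2\lesssim\cD_N\norm{\na^kV}^2.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{moser},
\begin{equation}\label{QR}
\norm{\na^{k+1}Q(w)}\lesssim\norm{w}_{L^\infty}\norm{\na^{k+1}w},\qquad
\norm{\na^kR}\lesssim\norm{w}_{L^p}\norm{\na^kV}_{L^q}+\norm{V}_{L^p}\norm{\na^kw}_{L^q}.
\end{equation}
The choice $(p,q)=(\infty,2)$ gives \eqref{G0}. The choice $(3,6)$ gives \eqref{G1}, by \eqref{sobolev} and \eqref{apriori}. Estimate \eqref{G2} follows from \eqref{G0}, \eqref{sup} and $\norm{G}_{L^1}\lesssim\norm{w}\norm{V}_{H^1}$.

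We turn to \eqref{key}. By \eqref{QR} and \eqref{sup} we have $\norm{\na^kR}\lesssim\sqrt{\cD_3}\norm{\na^kV}$, so it suffices to show that
\[
\norm{\na^{k+1}Q(w)}\lesssim\norm{w}_{H^N}\norm{\na^kw}.
\]
For $k=0,1$ this follows from $N\ge3$ and the chain rule, which gives
\[
\norm{\na Q(w)}\lesssim\norm{\na w}_{L^\infty}\norm{w},\qquad
\norm{\na^2Q(w)}\lesssim\norm{\na w}_{L^\infty}\norm{\na w}+\norm{\na^2w}_{L^3}\norm{w}_{L^6}.
\]
For $k\ge2$ let $\theta=3/(2k)$, so that $k+1=(1-\theta)k+\theta\cdot\frac{5k}3$. By \eqref{sobolev} and H\"older's inequality in $\xi$,
\begin{equation}\label{interp}
\norm{w}_{L^\infty}\norm{\na^{k+1}w}
\lesssim\norm{w}^{1-\theta}\norm{\na^kw}^{\theta}\cdot\norm{\na^kw}^{1-\theta}\norm{w}_{\dot H^{5k/3}}^{\theta}
\lesssim\norm{w}_{H^N}\norm{\na^kw},
\end{equation}
because $5k/3\le N$. In view of \eqref{QR}, this finishes the proof.
\end{proof}

\subsection{Energy estimates}

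We first estimate \eqref{EMV} at a fixed frequency. Recall that $\omega=|\xi|^2\jx^{-4}$, and put
\[
\mathfrak d=|\hat\rho|^2+|\hat m|^2+\jx^{-2}|\hat E|^2+\omega|\hat B|^2.
\]
Then $\mathfrak d\ge\omega|\hat V|^2$ and $\int\jx^{2N}\mathfrak d\,d\xi\sim\cD_N$. One computation therefore serves for both existence and decay.

\begin{lemma}\label{pointwise}
For $0\le t_0\le t\le T$ and almost every $\xi$,
\begin{align}
\int_0^t\mathfrak d\,d\tau&\lesssim|\hat V(0)|^2+|\hat V(t)|^2+\int_0^t\big(|\hat m|^2+\jx^{-2}|\hat G|^2\big)\,d\tau,\label{P1}\\
|\hat V(t)|^2&\lesssim e^{-\la\omega(t-t_0)}|\hat V(t_0)|^2+\int_{t_0}^t|\hat G|^2\,d\tau.\label{P2}
\end{align}
\end{lemma}

\begin{proof}
For almost every $\xi$, the function $\hat V(\cdot,\xi)$ is absolutely continuous and solves the Fourier transform of \eqref{EMV}. Write $\ip ab=\operatorname{Re}(a\cdot\bar b)$, $F=i\xi\hat\rho+\nu\hat E$ and $J=i\xi\times\hat B$. The constraints $i\xi\cdot\hat E=-\nu\hat\rho$ and $\xi\cdot\hat B=0$ give
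\begin{equation}\label{FJ}
|F|^2=(|\xi|^2+2\nu^2)|\hat\rho|^2+\nu^2|\hat E|^2,\qquad|J|=|\xi||\hat B|.
\end{equation}
Hence $\mathfrak d\sim|\hat m|^2+\jx^{-2}|F|^2+\jx^{-4}|J|^2$. The evolution equations give
\begin{align*}
\partial_t\hat m&=-F+\hat G-\nu\hat m-\hat m\times B_\infty,&\partial_tF&=\xi(\xi\cdot\hat m)+\nu^2(\hat m+J),\\
\partial_t\hat E&=\nu(\hat m+J),&\partial_tJ&=\nu\,\xi\times(\xi\times\hat E),
\end{align*}
and therefore
\begin{align*}
\partial_t\ip{\hat m}{F}+|F|^2&=\ip{\hat G-\nu\hat m-\hat m\times B_\infty}{F}+|\xi\cdot\hat m|^2+\nu^2\ip{\hat m}{\hat m+J},\\
-\partial_t\ip{\hat E}{J}+\nu|J|^2&=\nu|\xi\times\hat E|^2-\nu\ip{\hat m}{J}.
\end{align*}
Let $K=\jx^{-2}\ip{\hat m}{F}-\frac\nu2\jx^{-4}\ip{\hat E}{J}$, so that $|K|\lesssim|\hat V|^2$. Since $\nu^2|\xi\times\hat E|^2\le\jx^2|F|^2$ by \eqref{FJ}, the two identities yield
\[
\partial_tK+\frac{|F|^2}{2\jx^2}+\frac{\nu^2|J|^2}{2\jx^4}\le C\big(|\hat m|+\jx^{-1}|\hat G|\big)\sqrt{\mathfrak d}.
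\]
Adding $|\hat m|^2$ to both sides and using Young's inequality, we get
\begin{equation}\label{K}
\partial_tK+\la\mathfrak d\le C\big(|\hat m|^2+\jx^{-2}|\hat G|^2\big).
\end{equation}
Integration in time proves \eqref{P1}.

Apart from the damping, the linear part of \eqref{EMV} is skew-adjoint. Thus
\[
\partial_t|\hat V|^2=-2\nu|\hat m|^2+2\ip{\hat G}{\hat m}\le-\nu|\hat m|^2+\nu^{-1}|\hat G|^2.
\]
By \eqref{K}, for a small $\varepsilon>0$ independent of $\xi$ the function $L=|\hat V|^2+\varepsilon K$ satisfies $L\sim|\hat V|^2$ and $\partial_tL+\la\omega L\le C|\hat G|^2$. This implies \eqref{P2}.
\end{proof}

At the top order we use the symmetry of \eqref{EM}.

\begin{lemma}\label{energy}
There is $C_N\ge1$ such that, for $0\le t\le T$,
\begin{equation}\label{EN}
\cE_N(t)+\int_0^t\cD_N\,d\tau\le C_N\cE_N(0)+C_N\int_0^t\cD_3\cE_N\,d\tau.
\end{equation}
\end{lemma}

\begin{proof}
Apply a derivative $\partial^\alpha$ of order $l\le N$ to \eqref{EM} and pair the result with $\partial^\alpha U$. (For $l=N$ this is justified by Friedrichs mollifiers, as usual.) The linear terms cancel, except for the damping. The nonlinear terms with a derivative of order $l+1$ contribute, after integration by parts,
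\[
\int\Big(\frac12|\partial^\alpha(n,u)|^2\Div u+\mu\,\partial^\alpha n\,\na n\cdot\partial^\alpha u\Big)dx.
\]
What remains of the terms containing $\na(n,u)$ is a sum of products $\na^i(\na g)\na^{l-1-i}(\na h)$, where $g$ and $h$ are components of $(n,u)$. We apply \eqref{product} to these products and to $u\times B$, and \eqref{composition} to $f(n)u$. This gives
\begin{align*}
\frac{d}{dt}\cE_N+2\nu\norm{u}_{H^N}^2
&\lesssim\norm{\na(n,u)}_{L^\infty}\norm{(n,u)}_{H^N}^2+\norm{u\times B}_{H^N}\norm{u}_{H^N}+\norm{f(n)u}_{H^N}\norm{E}_{H^N}\\
&\lesssim\big(\norm{\na(n,u)}_{L^\infty}+\norm{U}_{L^\infty}\big)\norm{U}_{H^N}\norm{(n,u)}_{H^N}.
\end{align*}
Hence, by \eqref{sup},
\begin{equation}\label{EN1}
\cE_N(t)+\int_0^t\norm{u}_{H^N}^2\,d\tau\lesssim\cE_N(0)+\int_0^t\sqrt{\cD_3\cE_N\cD_N}\,d\tau.
\end{equation}
Next, multiply \eqref{P1} by $\jx^{2N}$ and integrate in $\xi$. We have $\norm{m-u}_{H^N}^2+\norm{G}_{H^{N-1}}^2\lesssim\cD_3\cE_N$ by \eqref{equiv}, \eqref{sup} and \eqref{G2}, and so
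\begin{equation}\label{EN2}
\int_0^t\cD_N\,d\tau\lesssim\cE_N(0)+\cE_N(t)+\int_0^t\big(\norm{u}_{H^N}^2+\cD_3\cE_N\big)\,d\tau.
\end{equation}
Add a large multiple of \eqref{EN1} to \eqref{EN2}, and absorb the factor $\sqrt{\cD_N}$ by Young's inequality. The result is \eqref{EN}.
\end{proof}

\subsection{Negative Sobolev and Besov estimates}

Let $X$ be either of the spaces in \eqref{X}. Because the source is squared in \eqref{P2}, the $X$ norm can be bounded before any decay is known.

\begin{lemma}\label{neg}
For $0\le t\le T$,
\[
\norm{V(t)}_X^2+\norm{u(t)}_X^2\lesssim1+\norm{(u_0,E_0,B_0)}_X^2+\int_0^t\cD_3\,d\tau.
\]
\end{lemma}

\begin{proof}
Using $|\hat g|\lesssim\norm{g}_{L^1}$ on $|\xi|\le1$ and Plancherel's theorem on $|\xi|>1$, we see that $\norm{g}_X\lesssim\norm{g}_{L^1}+\norm{g}$ for the stated ranges of $s$. Hence $\norm{m-u}_X=\norm{\rho u}_X\lesssim1$, and $\norm{G}_X^2\lesssim\cD_3$ by \eqref{G2} with $N=3$. From $\nu|\hat\rho|\le|\xi||\hat E|$ we also get $\norm{\rho(0)}_X\lesssim\norm{E_0}_X+\norm{\rho(0)}$. Finally, \eqref{P2} with $t_0=0$, integrated against $|\xi|^{-2s}$ or over each $A_j$, gives
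\[
\norm{V(t)}_X^2\lesssim\norm{V(0)}_X^2+\int_0^t\norm{G}_X^2\,d\tau.
\]
These bounds together prove the lemma.
\end{proof}

The last lemma converts such a bound into a rate.

\begin{lemma}\label{multiplier}
Let $c>0$ be fixed. If $N\ge2k+s$, then for $t\ge0$,
\[
\int e^{-c\omega t}|\xi|^{2k}|\hat g|^2\,d\xi\lesssim(1+t)^{-(k+s)}\big(\norm{g}_X^2+\norm{g}_{H^N}^2\big).
\]
\end{lemma}

\begin{proof}
The claim is trivial unless $t\ge1$ and $k+s>0$. On $|\xi|>1$ we have $\omega\ge1/(4|\xi|^2)$, so $e^{-c\omega t}\lesssim(|\xi|^2/t)^{k+s}$. This region contributes at most $Ct^{-(k+s)}\norm{g}_{\dot H^{2k+s}}^2$. On $A_j$ with $j\le0$ we have $\omega\ge4^{j-2}$, and $\norm{\hat g}_{L^2(A_j)}\le2^{sj}\norm{g}_X$ for both choices of $X$. So $|\xi|\le1$ contributes at most
\[
\norm{g}_X^2\sum_{j\le0}4^{j(k+s)}e^{-c4^{j-2}t}\lesssim t^{-(k+s)}\norm{g}_X^2.\qedhere
\]
\end{proof}

\section{Proof of theorems}\label{sec3}

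\subsection{Proof of Theorem \ref{existence}}

The evolution equations in \eqref{EM} form a symmetric hyperbolic system with smooth coefficients on $\{1+\mu n>0\}$. We use the classical local theory (\cite{K}, \cite[Chapter 2]{M}). Data in $H^N$, $N\ge3$, with values in a compact subset of this region have a unique local solution in $C_tH^N\cap C_t^1H^{N-1}$. It continues in this class as long as its values stay in such a compact set and its $H^3$ norm stays bounded. The constraints persist, since $\partial_t(\Div E+\nu f(n))=0$ and $\partial_t\Div B=0$.

{\it Step 1. The $H^3$ bound.} Decrease $\delta$ so that $C_3\delta\le1/2$, and let $\delta_0=\delta/(2C_3)$. As long as \eqref{apriori} holds, \eqref{EN} with $N=3$ gives
\[
\cE_3(t)+\frac12\int_0^t\cD_3\,d\tau\le C_3\cE_3(0)\le\frac\delta2.
\]
By continuity \eqref{apriori} never fails. Hence the solution is global, and $\int_0^\infty\cD_3\,d\tau\le\delta\le1$.

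{\it Step 2. The $H^N$ bound.} Gronwall's lemma applied to \eqref{EN} now gives
\[
\cE_N(t)+\int_0^t\cD_N\,d\tau\le C_Ne^{C_N}\cE_N(0),
\]
and \eqref{global} follows.\hfill$\Box$

\subsection{Proof of Theorem \ref{decay}}

The estimates of Section \ref{sec2} now hold for all times. By \eqref{equiv}, it is enough to prove \eqref{d0}--\eqref{d2} with $(\rho,m)$ in place of $(n,u)$.

{\it Step 1. Basic decay.} Lemma \ref{neg} and \eqref{global} give \eqref{negative}, and also
\[
\sup_{t\ge0}\big(\norm{V(t)}_X+\norm{V(t)}_{H^N}\big)\le C_0.
\]
Let $N\ge2k+s$. Take $t_0=t/2$ in \eqref{P2}, multiply by $|\xi|^{2k}$ and integrate in $\xi$. By Lemma \ref{multiplier} with $g=V(t/2)$ and by \eqref{key},
\[
\norm{\na^kV(t)}^2\le C_0(1+t)^{-(k+s)}+C\int_{t/2}^t\cD_N(\tau)\norm{\na^kV(\tau)}^2\,d\tau.
\]
In the integral $1+t\le2(1+\tau)$. So the continuous function $M(t)=(1+t)^{k+s}\norm{\na^kV(t)}^2$ satisfies
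\[
M(t)\le C_0+C\int_0^t\cD_NM\,d\tau.
\]
Gronwall's lemma and \eqref{global} give $M(t)\le C_0e^{C\cE_N(0)}$, which proves \eqref{d0}.

{\it Step 2. Further decay.} We shall use twice that, for fixed $c>0$ and $r\ge0$,
\begin{equation}\label{conv}
\int_0^te^{-c(t-\tau)}(1+\tau)^{-r}\,d\tau\lesssim(1+t)^{-r}.
\end{equation}
By \eqref{EMV},
\[
\partial_t(m,E)=\mathbb A(m,E)+(G-\na\rho,\ \nu\na\times B),\qquad
\mathbb A(a,b):=(-\nu a-a\times B_\infty-\nu b,\ \nu a).
\]
Let $(a,b)\in\mathbb C^6$ be an eigenvector of the constant matrix $\mathbb A$, with eigenvalue $\zeta$. Then $(|a|^2+|b|^2)\operatorname{Re}\zeta=-\nu|a|^2$. Moreover $a\neq0$, since $a=0$ would force $b=0$. Hence $\operatorname{Re}\zeta<0$, and $|e^{t\mathbb A}|\lesssim e^{-\la t}$. Duhamel's formula and \eqref{G1} give
\[
\norm{\na^k(m,E)(t)}\le C_0e^{-\la t}+C\int_0^te^{-\la(t-\tau)}\norm{\na^{k+1}V(\tau)}\,d\tau.
\]
In addition, the constraint $\Div E=-\nu\rho$ gives
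\begin{equation}\label{gauss}
\norm{\na^k\rho}\lesssim\norm{\na^{k+1}E}.
\end{equation}
If $N\ge2k+2+s$, we insert \eqref{d0} at order $k+1$ into these two bounds and obtain \eqref{d1} from \eqref{conv}. If $N\ge2k+4+s$, we insert \eqref{d1} at order $k+1$ into \eqref{gauss} and obtain \eqref{d2}.

{\it Step 3. The case $B_\infty=0$.} The divergence of the momentum equation in \eqref{EMV} is now a damped Klein-Gordon equation,
\[
\partial_t^2\rho+\nu\partial_t\rho+(\nu^2-\Delta)\rho=-\Div G.
\]
With $S=(\frac34\nu^2-\Delta)^{1/2}$ and $z=\partial_t\rho+\frac\nu2\rho+iS\rho$, it becomes $\partial_tz=(-\frac\nu2+iS)z-\Div G$. Since $\rho$ and $S\rho$ are real and $\partial_t\rho=-\Div m$, we have $\norm{\na^kz}\sim\norm{\na^k(\rho,\na\rho,\Div m)}$. As $e^{itS}$ is unitary, it follows that
\begin{equation}\label{KG}
\norm{\na^k(\rho,\Div m)(t)}\le C_0e^{-\nu t/2}+C\int_0^te^{-\nu(t-\tau)/2}\norm{\na^{k+1}G(\tau)}\,d\tau.
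\end{equation}
Let $N\ge2k+6+s$. Then \eqref{d0} and \eqref{d1} hold at all orders up to $k+2$. From $\norm{g}_{L^\infty}\lesssim\norm{g}^{1/4}\norm{\na^2g}^{3/4}$ we get
\[
\norm{V(t)}_{L^\infty}\le C_0(1+t)^{-\frac34-\frac s2},\qquad
\norm{w(t)}_{L^\infty}\le C_0(1+t)^{-\frac54-\frac s2}.
\]
Also $\norm{\na^{k+1}V}_{H^1}\le C_0(1+t)^{-\frac{k+1+s}2}$ and $\norm{\na^{k+1}w}\le C_0(1+t)^{-\frac{k+2+s}2}$. Therefore, by \eqref{G0} and \eqref{equiv},
\begin{align*}
\norm{\na^{k+1}G}+\norm{\na^{k+1}(m-u)}
&\lesssim\norm{w}_{L^\infty}\norm{\na^{k+1}V}_{H^1}+\norm{V}_{L^\infty}\norm{\na^{k+1}w}\\
&\le C_0(1+t)^{-(\frac k2+\frac74+s)}.
\end{align*}
By \eqref{KG} and \eqref{conv}, $\norm{\na^k(\rho,\Div m)}$ decays at this rate. The bound on $m-u$ lets us replace $\Div m$ by $\Div u$, and \eqref{equiv} lets us replace $\rho$ by $n$. This is \eqref{d3}.\hfill$\Box$

\end{document}
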